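\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\supp{\operatorname{supp}}
\newcommand\intr{\operatorname{int}}

\title[Debrouwere's theorems on moment problems]{A short proof of Debrouwere's theorems on unrestricted moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debrouwere [arXiv:2505.14041] determined the closed sets $K \subseteq \R^d$ that support Schwartz functions, or Gelfand--Shilov functions, with arbitrarily prescribed moments. We give a short self-contained proof of his theorems, in which the main step is reduced to Lagrange interpolation in a dilation parameter. The proof also removes the moderate growth condition from his result for general weight sequences. An example shows that the remaining condition, strong non-quasianalyticity, cannot be omitted.
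\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Boas \cite{Boas}, the moments of a signed measure on $[0,\infty)$ can be prescribed at will. Dur\'an \cite{Duran} proved that the measure may be given a Schwartz density. Densities in Gelfand--Shilov spaces were obtained by J.~Chung, S.-Y.~Chung, and Kim \cite{CCK} and by Lastra and Sanz \cite{LS}; see \cite{Estrada,Sherman} for results in several variables. In another direction, P\'olya \cite{Polya} studied how small the support of the measure can be, and Schm\"udgen \cite{Schmudgen} found all closed subsets of $\R^d$ that carry signed measures with arbitrary moments.

The corresponding question for smooth densities was settled by Debrouwere \cite{D}. Let $K \subseteq \R^d$ be closed and let $E$ be a subspace of the Schwartz space $\cS(\R^d)$. Following \cite{D}, we call the \emph{unrestricted $K$-moment problem solvable in $E$} if each $(c_\alpha) \in \R^{\N^d}$ admits an $f \in E$ with $\supp f \subseteq K$ and
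$$
\int_{\R^d} x^\alpha f(x)\,dx = c_\alpha, \qquad \forall \alpha \in \N^d.
$$
Here $\N = \{0,1,2,\ldots\}$, and all functions are real-valued. Put $d_K(x) = \min\{1, d(x,\partial K)\}$ for $x \in K$, and let $\cP = \R[x_1,\ldots,x_d]$. Our aim is to give a simpler proof of the following two results.\footnote{They are stated in \cite{D} for sets with $K = \overline{\intr K}$. As noted there, this normalization is harmless; we shall not need it.}

\begin{theorem}[{\cite[Theorem 1.2]{D}}]\label{thm-S}
Let $K \subseteq \R^d$ be closed. The unrestricted $K$-moment problem is solvable in $\cS(\R^d)$ if and only if
$$
\cN_{k,n}(K) = \left\{ P \in \cP \;\middle|\; \sup_{x \in K} \frac{|P(x)|\,d_K(x)^k}{(1+|x|)^n} < \infty \right\}
$$
has finite dimension for all $k,n \in \N$.
\end{theorem}

For $\sigma > 1$, the Gelfand--Shilov space $\cS^\sigma(\R^d)$ consists of the smooth functions $f$ for which there is $h>0$ such that $\sup_{\alpha,x} (1+|x|)^n |f^{(\alpha)}(x)|/(h^{|\alpha|}|\alpha|!^\sigma) < \infty$ for every $n \in \N$.

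\begin{theorem}[{\cite[Theorem 1.3]{D}}]\label{thm-G}
Let $K \subseteq \R^d$ be closed and $\sigma > 1$. The unrestricted $K$-moment problem is solvable in $\cS^\sigma(\R^d)$ if and only if there is $\varepsilon > 0$ such that
$$
\cN^{\sigma,\varepsilon}_{n}(K) = \left\{ P \in \cP \;\middle|\; \sup_{x \in K} \frac{|P(x)| \exp\big(-\varepsilon\, d_K(x)^{-1/(\sigma-1)}\big)}{(1+|x|)^n} < \infty \right\}
$$
has finite dimension for all $n \in \N$. (The exponential is read as $0$ on $\partial K$.)
\end{theorem}

Theorem \ref{thm-G} is a special case of \cite[Theorem 5.1]{D}, which treats weight sequences satisfying the moderate growth condition $(M.2)$ and the strong non-quasianalyticity condition $(M.3)$. We prove this general result as well, and without assuming $(M.2)$; see Theorem \ref{thm-M}. It is suggested in \cite[Remark 5.3]{D} that both conditions are superfluous, but we shall see that $(M.3)$ cannot be dropped.

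From \cite{D} we keep the use of Taylor's formula for necessity, and the reduction of sufficiency to Eidelheit's theorem \cite{Eidelheit}. After this reduction, the difficulty is to bound the value $P(x)$ of a polynomial by its integrals against test functions supported within distance $r$ of $x$. For Gelfand--Shilov spaces this is done in \cite[Lemmas 5.7--5.9]{D}. There, test functions on the unit cube are cut up by a partition of unity of mesh $r$, built from Bruna's optimal cutoff functions \cite{Bruna} for an equivalent, more regular weight sequence. The pieces are moved to $x$ by Taylor expansion and integration by parts, and are then estimated by means of Leibniz' rule and $(M.2)$.

We replace this construction with one observation: \emph{if $\theta$ is any test function with integral $1$, then
$$
t \mapsto \int_{\R^d} P(x+ty)\,\theta(y)\,dy
$$
is a polynomial of degree at most $\deg P$ whose value at $t=0$ is $P(x)$.} Hence $P(x)$ is a linear combination of its values at points $t \in [1,2]$, with coefficients independent of $\theta$ and $x$, and dilating $\theta$ by a factor $t \geq 1$ does not enlarge any derivative. The device is classical in other contexts: it underlies Richardson extrapolation and the reflection method of Hestenes \cite{Hestenes}. Here it handles the Schwartz and Gelfand--Shilov spaces at once, and it also yields the linear independence of the moment functionals, for which \cite{D} needs a separate argument. What remains is to exhibit one mollifier $\theta$ for each $r$, which we do directly. Apart from calculus and the Arzel\`a--Ascoli theorem, we use only the separation of convex sets in finite dimensions, Baire's theorem, and the open mapping theorem.

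Section \ref{sect-eid} contains the two general solvability criteria we need. The interpolation argument and the proof of Theorem \ref{thm-S} are in Section \ref{sect-S}. Weight sequences and the mollifiers are introduced in Section \ref{sect-weights}, and the general form of Theorem \ref{thm-G} is proved in Section \ref{sect-GS}. Section \ref{sect-example}, on which nothing else depends, gives the example concerning $(M.3)$.

\section{Two solvability criteria}\label{sect-eid}

Both lemmas of this section are known. We include their proofs to keep the article self-contained.

From now on $K \subseteq \R^d$ is closed, and $\cS_K$ is the Fr\'echet space of Schwartz functions with support in $K$. We say that $f$ \emph{represents} a linear functional $L \colon \cP \to \R$ if $L(P) = \int Pf$ for all $P \in \cP$. Prescribing the moments of $f$ is the same as prescribing $L$.

The necessary condition is obtained by the argument of Schm\"udgen \cite[proof of Theorem 2]{Schmudgen}.

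\begin{lemma}\label{lem-nec}
Let $w \colon K \to [0,\infty)$. Suppose that every linear functional on $\cP$ is represented by some $f \in \cS_K$ satisfying
\begin{equation}\label{decay}
\forall n \in \N \;\, \exists C > 0 \;\, \forall x \in K : \quad (1+|x|)^n |f(x)| \leq C w(x).
\end{equation}
Then $\{ P \in \cP \mid \sup_{x \in K} |P(x)| w(x) (1+|x|)^{-n} < \infty \}$ has finite dimension for all $n \in \N$.
\end{lemma}

\begin{proof}
Otherwise there are $n$ and linearly independent $P_1,P_2,\ldots \in \cP$ with $|P_j(x)|w(x) \leq (1+|x|)^n$ on $K$. Choose a linear functional $L$ with $L(P_j) = j$, and represent it by a function $f$ as in the statement. Using \eqref{decay} with $n+d+1$ in place of $n$, we get $j = \int P_j f \leq C \int (1+|x|)^{-d-1}dx$ for all $j$, which is absurd.
\end{proof}

The sufficient condition is one half of Eidelheit's theorem \cite{Eidelheit}; see also \cite[Theorem 26.27]{MV}.

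\begin{lemma}\label{lem-suff}
Let $E$ be a Fr\'echet space, continuously included in $\cS(\R^d)$, whose topology is given by seminorms $q_1 \leq q_2 \leq \cdots$. Assume that
\begin{enumerate}[(a)]
\item the only $P \in \cP$ with $\int Pf = 0$ for all $f \in E$ is $P = 0$;
\item for each $n \geq 1$ the following space has finite dimension:
$$
W_n = \left\{ P \in \cP \;\middle|\; \exists C>0 \;\, \forall f \in E : \ \left| \int Pf \right| \leq C q_n(f) \right\}.
$$
\end{enumerate}
Then every linear functional $L$ on $\cP$ is represented by some $f \in E$.
\end{lemma}

\begin{proof}
Put $q_0 = 0$, so that (a) says $W_0 = \{0\}$. Let $V_n$ be the finite-dimensional space spanned by $W_n$ and the monomials of degree less than $n$; in particular, $V_0 = \{0\}$. We choose $f_0,f_1,\ldots \in E$ successively such that $q_n(f_n) \leq 2^{-n}$ and $f_0 + \cdots + f_n$ represents $L$ on $V_{n+1}$. Then $\sum_n f_n$ converges in $E$, and its sum represents $L$.

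At step $n$, the error $\ell(P) = L(P) - \sum_{j<n} \int Pf_j$ vanishes on $V_n$. The functionals $P \mapsto \int Pf$ with $f \in E$ and $q_n(f) \leq 2^{-n}$ form a symmetric convex subset of the dual of $V_{n+1}$, and we must show that it contains $\ell|_{V_{n+1}}$. If not, separation in finite dimensions gives a non-zero $P \in V_{n+1}$ with $|\int Pf| \leq \ell(P)$ for all these $f$. By homogeneity, $P \in W_n \subseteq V_n$. Thus $\ell(P) = 0$, and so $\int Pf = 0$ for all $f \in E$, contrary to (a).
\end{proof}

\section{The unrestricted $K$-moment problem in the Schwartz space}\label{sect-S}

We now prove Theorem \ref{thm-S}. The two estimates involved are stated so that they also apply in Section \ref{sect-GS}. For a sequence $A = (A_p)_{p \in \N}$ in $(0,\infty]$ and $n \in \N$, we set
$$
\|f\|^A_n = \sup_{\alpha \in \N^d} \sup_{x \in \R^d} \frac{(1+|x|)^n |f^{(\alpha)}(x)|}{A_{|\alpha|}} \in [0,\infty], \qquad f \in C^\infty(\R^d).
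$$
Taking $A_p = 1$ for $p \leq k$ and $A_p = \infty$ for $p > k$ gives the usual norms of $\cS(\R^d)$, which we denote by $\|\cdot\|_{k,n}$. We shall use that $1+|x| \leq 2(1+|y|)$ whenever $|x-y| \leq 1$.

The first estimate is the one behind \cite[Propositions 3.2 and 5.5]{D}.

\begin{lemma}\label{lem-taylor}
Let $f \in \cS_K$ and $n,p \in \N$, with $\|f\|^A_n$ and $A_p$ finite. If $x \in K$ and $d_K(x) < 1$, then
$$
(1+|x|)^n |f(x)| \leq 2^n \|f\|^A_n \, \frac{(d \cdot d_K(x))^p A_p}{p!}.
$$
\end{lemma}

\begin{proof}
Take $\xi \in \partial K$ with $|x-\xi| = d_K(x)$. All derivatives of $f$ vanish at $\xi$, so Taylor's formula gives $f(x) = \sum_{|\alpha| = p} f^{(\alpha)}(y)(x-\xi)^\alpha/\alpha!$ for some $y$ on the segment from $\xi$ to $x$. It remains to note that $|x-y| \leq 1$ and $\sum_{|\alpha| = p} 1/\alpha! = d^p/p!$.
\end{proof}

The second is the key step. It turns an arbitrary mollifier into a function that reproduces $P(x)$ exactly, and it loses only a constant factor, whatever the sequence $A$.

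\begin{lemma}\label{lem-key}
For each $m \in \N$ there is $C_m > 0$ with the following property. Let $x \in \intr K$, and let $\theta \in C^\infty(\R^d)$ satisfy $\int \theta = 1$ and $\supp \theta \subseteq \overline{B}(0,d_K(x)/2)$. Then there is $\varphi \in \cS_K$ such that
$$
\int P\varphi = P(x) \quad \text{for all } P \in \cP \text{ with } \deg P \leq m,
$$
and $\|\varphi\|^A_n \leq 2^n C_m (1+|x|)^n \|\theta\|^A_0$ for all $A$ and $n$.
\end{lemma}

\begin{proof}
Fix distinct $t_0,\ldots,t_m \in [1,2]$. By Lagrange interpolation, there are $\lambda_0,\ldots,\lambda_m \in \R$ such that $Q(0) = \sum_j \lambda_j Q(t_j)$ for all $Q \in \R[t]$ of degree at most $m$. Put $C_m = \sum_j |\lambda_j|$ and
$$
\varphi(y) = \sum_{j=0}^m \lambda_j\, t_j^{-d}\, \theta\left(\frac{y-x}{t_j}\right).
$$
Then $\supp \varphi \subseteq \overline{B}(x,d_K(x)) \subseteq K$, and the norm estimate holds because $t_j \geq 1$ and $d_K(x) \leq 1$. If $\deg P \leq m$, the interpolation formula for $Q(t) = P(x+ty)$ yields
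\[
\int P\varphi = \int \sum_{j=0}^m \lambda_j P(x+t_jy)\,\theta(y)\,dy = \int P(x)\,\theta(y)\,dy = P(x). \qedhere
\]
\end{proof}

We fix once and for all $\psi \in C^\infty(\R^d)$ with $\int \psi = 1$ and $\supp \psi \subseteq \overline{B}(0,1/4)$, and write $\psi_r(y) = r^{-d}\psi(y/r)$. In what follows, $C$ denotes constants that may change from line to line but do not depend on $x$ or $r$.

\begin{proof}[Proof of Theorem \ref{thm-S}]
\emph{Necessity.} Every $f \in \cS_K$ satisfies \eqref{decay} with $w = d_K^k$. This is trivial where $d_K = 1$, and it is Lemma \ref{lem-taylor} with $p = k$ elsewhere. Now apply Lemma \ref{lem-nec}.

\emph{Sufficiency.} We have $\intr K \neq \emptyset$, since otherwise $\cN_{1,0}(K) = \cP$. We check the hypotheses of Lemma \ref{lem-suff} for $E = \cS_K$ and $q_n = \|\cdot\|_{n,n}$. Let $P \in \cP$, $x \in \intr K$, and $r = d_K(x)$. Lemma \ref{lem-key} with $\theta = \psi_r$ gives $\varphi \in E$ with
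$$
\int P\varphi = P(x), \qquad q_n(\varphi) \leq C (1+|x|)^n r^{-n-d}.
$$
A polynomial annihilating $E$ therefore vanishes on $\intr K$, which proves (a). As $d_K = 0$ on $\partial K$, we also obtain $W_n \subseteq \cN_{n+d,n}(K)$, which proves (b).
\end{proof}

\section{Weight sequences and mollifiers}\label{sect-weights}

We recall the setting of \cite[Section 4]{D} and construct the mollifiers that will take the place of $\psi_r$.

A \emph{weight sequence} is a sequence $M = (M_p)_{p \in \N}$ of the form $M_0 = 1$, $M_p = \mu_1 \cdots \mu_p$, where $1 \leq \mu_1 \leq \mu_2 \leq \cdots$ and $\sum_q 1/\mu_q < \infty$. The two conditions mentioned in the introduction are:
\begin{itemize}
\item[$(M.2)$] There is $H>0$ with $M_{p+q} \leq H^{p+q}M_pM_q$ for all $p,q \in \N$.
\item[$(M.3)$] There is $H>0$ with $\sum_{q>p} 1/\mu_q \leq H(p+1)/\mu_{p+1}$ for all $p \in \N$.
\end{itemize}
Condition $(M.3)$ is usually written with $Hp$ in place of $H(p+1)$ and for $p \geq 1$; the two forms are clearly equivalent. Put
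$$
\nu_M(t) = \inf_{p \in \N} \frac{t^pM_p}{p!} = \inf_{p \in \N} \prod_{q=1}^p \frac{t\mu_q}{q}, \qquad t \geq 0.
$$
Then $\nu_M(0) = 0$. Since $(1/\mu_q)$ is non-increasing and summable, we have $q/\mu_q \to 0$, and hence $\nu_M(t) > 0$ for $t > 0$.

For $h > 0$ we write $\|\cdot\|^{M,h}_n$ for $\|\cdot\|^A_n$ with $A_p = h^pM_p$. The smooth functions for which all these norms, $n \in \N$, are finite form a Fr\'echet space $\cS^{M,h}(\R^d)$. Those supported in $K$ form a closed subspace $\cS^{M,h}_K$. The Gelfand--Shilov space associated with $M$ is $\cS^{\{M\}}(\R^d) = \bigcup_{h>0} \cS^{M,h}(\R^d)$.

\begin{example}\label{ex-gevrey}
Let $M_p = p!^\sigma$ with $\sigma > 1$, so that $\cS^{\{M\}}(\R^d) = \cS^\sigma(\R^d)$. Here $\mu_q = q^\sigma$, and $(M.3)$ follows by comparison with an integral. For $t > 0$ and $s = t^{-1/(\sigma-1)}$ we have $\nu_M(t) = (\sup_p s^p/p!)^{1-\sigma}$. The exponential series shows that $e^{s/2}/2 \leq \sup_p s^p/p! \leq e^s$, whence
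$$
e^{-(\sigma-1)s} \leq \nu_M(t) \leq 2^{\sigma-1} e^{-(\sigma-1)s/2}.
$$
\end{example}

The next lemma uses the classical method of repeated averaging \cite[Theorem 1.3.5]{Hormander}. The idea of giving the first averages a common width comes from the construction of optimal cutoff functions; see \cite{Bruna} and \cite[Section 7]{Rainer}. We average over cubes directly in $\R^d$. This avoids the $d$-th power of $\nu_M$ that arises when a one-dimensional estimate is tensorized.

\begin{lemma}\label{lem-bump}
Let $M$ be a weight sequence satisfying $(M.3)$, and let $k > 0$. There is $h > 0$ such that for every $r > 0$ some $\theta \in C^\infty(\R^d)$ satisfies
$$
\int \theta = 1, \qquad \supp \theta \subseteq \overline{B}(0,r/2), \qquad \|\theta\|^{M,h}_0 \leq \frac{\|\psi\|_\infty}{r^d\,\nu_M(kr)}.
$$
\end{lemma}

\begin{proof}
Put $h = 4\sqrt{d}\,(1+H)ek$ and $t = ekr$. Let $p \in \N$ be minimal with $(p+1)/\mu_{p+1} \leq t$, and define
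$$
a_q = t/p \quad (1 \leq q \leq p), \qquad a_q = 1/\mu_q \quad (q > p).
$$
By $(M.3)$, $\sum_q a_q/h \leq (1+H)t/h = r/(4\sqrt d)$. By the minimality of $p$, we have $a_q\mu_q \leq t\mu_p/p < 1$ for $1 \leq q \leq p$, while $a_q\mu_q = 1$ for $q > p$. Since $p^p \leq e^p p!$ (with $0^0 = 1$), it follows that
\begin{equation}\label{product}
a_1 \cdots a_j M_j = \prod_{q=1}^j a_q\mu_q \geq \prod_{q=1}^p a_q\mu_q = \frac{t^pM_p}{p^p} \geq \nu_M(kr), \qquad \forall j \in \N.
\end{equation}

Let $u_q$ be the uniform probability density on the cube $[-a_q/h,a_q/h]^d$. The smooth functions $\theta_N = \psi_r * u_1 * \cdots * u_N$ have integral $1$ and are supported in $\overline{B}(0,r/2)$. For any test function $g$ we have $\|g * u_q\|_\infty \leq \|g\|_\infty$ and, integrating in the $i$-th variable, $\|\partial_i g * u_q\|_\infty \leq (h/a_q)\|g\|_\infty$. If $|\alpha| = j \leq N$, we let each of $u_1,\ldots,u_j$ absorb one derivative and obtain from \eqref{product}
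$$
\|\theta_N^{(\alpha)}\|_\infty \leq \frac{h^j\|\psi_r\|_\infty}{a_1 \cdots a_j} \leq \frac{\|\psi\|_\infty}{r^d\,\nu_M(kr)}\, h^jM_j.
$$
By the Arzel\`a--Ascoli theorem, a subsequence of $(\theta_N)$ converges uniformly together with all derivatives. Its limit $\theta$ has the required properties.
\end{proof}

\section{The unrestricted $K$-moment problem in $\cS^{\{M\}}(\R^d)$}\label{sect-GS}

The following result is \cite[Theorem 5.1]{D}, except that there the last assertion requires $(M.2)$ in addition to $(M.3)$.

\begin{theorem}\label{thm-M}
For a closed set $K \subseteq \R^d$ and a weight sequence $M$, the statements below satisfy $(1) \Leftrightarrow (2) \Rightarrow (3)$.
\begin{enumerate}[(1)]
\item The unrestricted $K$-moment problem is solvable in $\cS^{\{M\}}(\R^d)$.
\item It is solvable in $\cS^{M,h}(\R^d)$ for some $h > 0$.
\item For some $k > 0$, all the spaces
$$
\cN^{M,k}_n(K) = \left\{ P \in \cP \;\middle|\; \sup_{x \in K} \frac{|P(x)|\,\nu_M(kd_K(x))}{(1+|x|)^n} < \infty \right\}, \qquad n \in \N,
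$$
have finite dimension.
\end{enumerate}
If $M$ satisfies $(M.3)$, all three are equivalent.
\end{theorem}

\begin{example}
Let $M_p = p!^\sigma$ with $\sigma > 1$. If $k,\varepsilon > 0$ are related by $\varepsilon = (\sigma-1)k^{-1/(\sigma-1)}$, Example \ref{ex-gevrey} gives
$$
\cN^{\sigma,\varepsilon/2}_n(K) \subseteq \cN^{M,k}_n(K) \subseteq \cN^{\sigma,\varepsilon}_n(K), \qquad \forall n \in \N.
$$
Thus Theorem \ref{thm-M} contains Theorem \ref{thm-G}.
\end{example}

We use the open mapping theorem in Banach's form \cite[Theorem 2.11]{Rudin}: a continuous linear map between Fr\'echet spaces whose range is non-meagre is surjective.

\begin{proof}[Proof of Theorem \ref{thm-M}]
$(1) \Leftrightarrow (2)$: If (1) holds, the Fr\'echet space $\R^{\N^d}$ is the union of the ranges of the moment maps $\cS^{M,h}_K \to \R^{\N^d}$, $h = 1,2,\ldots$. By Baire's theorem one of these ranges is non-meagre, so that map is surjective. The converse is clear.

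$(2) \Rightarrow (3)$: Put $k = dh$. Every $f \in \cS^{M,h}_K$ satisfies \eqref{decay} with $w = \nu_M(kd_K)$. Where $d_K = 1$ this holds because $\nu_M(k) > 0$, and elsewhere it follows by taking the infimum over $p$ in Lemma \ref{lem-taylor}. Now apply Lemma \ref{lem-nec}.

$(3) \Rightarrow (2)$, assuming $(M.3)$: We have $\intr K \neq \emptyset$, since otherwise $\cN^{M,k}_0(K) = \cP$. For the $k$ given by (3), choose $h$ as in Lemma \ref{lem-bump}. We check the hypotheses of Lemma \ref{lem-suff} for $E = \cS^{M,h}_K$ and $q_n = \|\cdot\|^{M,h}_n$.

Let $P \in \cP$ have degree at most $m$, let $x \in \intr K$, and put $r = d_K(x)$. Lemmas \ref{lem-bump} and \ref{lem-key} give $\varphi \in E$ with
$$
\int P\varphi = P(x), \qquad q_n(\varphi) \leq \frac{C(1+|x|)^n}{r^d\,\nu_M(kr)}.
$$
A polynomial annihilating $E$ therefore vanishes on $\intr K$, which proves (a). If $P \in W_n$, we obtain
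$$
|P(x)|\,\nu_M(kr) \leq C(1+|x|)^n r^{-d}.
$$
When $r^{-d} \leq 1+|x|$, the right-hand side is at most $C(1+|x|)^{n+1}$. When $r^{-d} > 1+|x|$, the term $p = dm$ in the definition of $\nu_M$ shows that $\nu_M(kr) \leq Cr^{dm} \leq C(1+|x|)^{-m}$, so the left-hand side is bounded by a constant. As $\nu_M(kd_K) = 0$ on $\partial K$, we conclude that $W_n \subseteq \cN^{M,k}_{n+1}(K)$, which proves (b).
\end{proof}

\section{An example}\label{sect-example}

We close by showing that $(M.3)$ cannot be removed from Theorem \ref{thm-M}. The reason was observed by Bang \cite{Bang} (see \cite[Section 2.1]{MS}): near the threshold of quasianalyticity, a flat function is much smaller than Taylor's formula predicts. The estimate \eqref{bang} below is a form of his inequality, and we prove it by his method; compare \cite[Lemma 2.1]{NSV}.

\begin{proposition}
Let $M$ be the weight sequence with $\mu_q = q\log^2(e+q)$, and let
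$$
K = \bigcup_{j \geq 1} I_j \subseteq \R, \qquad I_j = [x_j - j^{-2}, x_j + j^{-2}], \qquad x_j = 2^{3^j}.
$$
Then $M$ satisfies $(M.2)$, and statement $(3)$ of Theorem \ref{thm-M} holds, but statement $(1)$ does not.
\end{proposition}

\begin{proof}
Since $\mu_q/q^3$ decreases, $M_{p+q}/(M_pM_q) = \prod_{i=1}^q \mu_{p+i}/\mu_i \leq \binom{p+q}{q}^3 \leq 8^{p+q}$. This is $(M.2)$.

For $t = d_K(x_j) = j^{-2}$, the factors $t\mu_q/q$ in the definition of $\nu_M(t)$ are all at least $j^{-2}$, and they are at least $1$ once $q \geq e^j$. Hence $\nu_M(d_K(x_j)) \geq j^{-2e^j} \geq 1/x_j$ for large $j$. Every $P \in \cN^{M,1}_n(K)$ thus satisfies $P(x_j) = O(x_j^{n+1})$, and so has degree at most $n+1$. This proves (3).

Next, let $g \in C^\infty(\R)$ vanish to infinite order at $0$, with $|g^{(i)}| \leq h^iM_i$ for all $i \in \N$. Put $\delta_q = 1/(4h\mu_q)$. We claim that, for every $p \in \N$,
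\begin{equation}\label{bang}
|g(t)| \leq 2^{-p} \qquad \text{if } 0 \leq t < \sum_{q>p} \delta_q.
\end{equation}
To see this, let
$$
S(t) = \sup_{i \in \N} \sup_{0 \leq s \leq t} \frac{|g^{(i)}(s)|}{(2h)^iM_i} \leq 1,
$$
and suppose that $S(t) \leq 2^{-q}$ for some $q \geq 1$. In $S(t+\delta_q)$, the terms with $i \geq q$ are at most $2^{-q}$. By the mean value theorem, those with $i < q$ are at most
$$
S(t) + 2h\mu_{i+1}\delta_q\, S(t+\delta_q) \leq 2^{-q} + \tfrac12 S(t+\delta_q).
$$
Therefore $S(t+\delta_q) \leq 2^{-(q-1)}$. Starting from $S(0) = 0$, we get $S(\delta_N + \cdots + \delta_{p+1}) \leq 2^{-p}$ for all $N > p$, and \eqref{bang} follows.

Finally, let $h > 0$ and $0 \neq f \in \cS^{M,h}_K$. Comparison with an integral gives $\sum_{q>p} \delta_q \geq 1/(4h\log(e+p+1))$. For $p = 4^j$ and $j$ large, this exceeds the length of $I_j$. Applying \eqref{bang} to $f/\|f\|^{M,h}_0$ at the left endpoint of $I_j$, we find a constant $C_f$ with $|f| \leq C_f\,2^{-4^j}$ on $I_j$ for all $j$. Consequently, for all $n \in \N$,
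$$
\left| \int_\R x^n f(x)\,dx \right| \leq C_f\,\gamma_n, \qquad \text{where } \gamma_n = \sum_{j \geq 1} 2^{-4^j} \int_{I_j} x^n\,dx \in (0,\infty).
$$
The numbers $\gamma_n$ depend on neither $f$ nor $h$. So $(n\gamma_n)_{n \in \N}$ is not the moment sequence of any function in $\cS^{\{M\}}(\R)$ with support in $K$.
\end{proof}

\end{document}
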